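\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\swapnumbers
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{fact}[tm]{Fact}
\newtheorem{rem}[tm]{Remark}
\swapnumbers
\theoremstyle{remark}
\newtheorem{clm}{Claim}

\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\her}{\mathcal{H}}
\newcommand{\pow}{\wp}
\newcommand{\es}{\mathbb{E}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\rest}{\!\upharpoonright\!}
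\newcommand{\conc}{{}^\frown}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\exit}{\mathrm{ex}}
\newcommand{\rSigma}{\mathrm{r}\Sigma}
\newcommand{\rPi}{\mathrm{r}\Pi}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\cof}{cof}

\title{Full normalization from normal iterability\\ for globally tame mice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By work of Schlutzenberg and Steel, a normal iteration strategy with minimal inflation condensation extends to a strategy for transfinite stacks whose iterates are normal iterates. We remove the condensation hypothesis for the \emph{globally tame} premice. These include all tame premice, and all premice without a measurable limit of Woodin cardinals. If such a premouse, of any cardinality, is normally iterable, then it has a fully normalizing strategy for stacks. In general this costs an exponential in the length of the trees. For countable premice, and regular $\Omega$ closed under $\kappa\mapsto\kappa^{\aleph_0}$, it costs nothing: $(m,\Omega+1)$-iterability implies $(m,\Omega,\Omega+1)^*$-iterability, with full normalization.
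\end{abstract}

\section{Introduction}

Normalization replaces a stack of normal iteration trees by a single normal tree. Its theory is due mainly to Steel \cite{ACPFMP}, Schlutzenberg \cite{IFS,FN}, Jensen and Siskind. Theorem 1.1 of \cite{FN}, which combines work of Schlutzenberg and Steel, starts from an $m$-standard premouse and an $(m,\Omega+1)$-strategy $\Sigma$ with \emph{minimal inflation condensation}. It extends $\Sigma$ to transfinite stacks in such a way that the last model of each stack is itself a normal iterate. This has since been carried to the level of $\kappa^+$-supercompactness \cite{kappa}, and Siskind and Steel \cite{SS} have proved full normalization for mouse pairs under $\mathsf{AD}^+$.

All of these results assume that the strategy condenses. Schlutzenberg asked whether normal iterability by itself implies iterability for stacks, at least for countable premice \cite[Question 1.3]{IFS}; see also \cite[\S1]{FSFNI}. His result without condensation, \cite[Theorem 9.6]{IFS}, handles $\om$-stacks of finite trees, and finite stacks in which every tree but the last is finite. We obtain the whole conclusion of \cite[Theorem 1.1]{FN} from bare iterability, for the following class of premice.

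\begin{dfn}
Let $N$ be a premouse. An extender $E\in\es_+^N$ is \emph{wild} if $N||\lh(E)$ has a Woodin cardinal $\delta\geq\crit(E)$. We call $N$ \emph{globally tame} if no $N$-total $E\in\es_+^N$ is wild.
\end{dfn}

A tame premouse has no wild extenders at all, so it is globally tame. The critical point of a total wild extender is a limit of Woodin cardinals of $N$. So $N$ is also globally tame whenever no total $E\in\es_+^N$ has such a critical point, whatever large cardinals the proper segments of $N$ may have.

\begin{tm}\label{tm:main}
Let $\Omega>\om$ be regular, let $m<\om$, and let $M$ be an $m$-sound, globally tame premouse. Assume one of the following.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $M$ is $(m,\Theta+1)$-iterable, where $\Theta=(\card(M)^{<\Omega})^+$.
\item $M$ is countable and $(m,\Omega+1)$-iterable, and $\kappa^{\aleph_0}<\Omega$ for all $\kappa<\Omega$.
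\end{enumerate}
Then $M$ has an $(m,\Omega+1)$-strategy $\Sigma$ with minimal inflation condensation. Under \textup{(B)}, $\Sigma$ can be taken to have the weak Dodd-Jensen property and minimal hull condensation.

Consequently there is an optimal-$(m,\Omega,\Omega+1)^*$-strategy $\Sigma^*\supseteq\Sigma$ with the following property. If $\vec{\Tt}$ is a stack via $\Sigma^*$ with fewer than $\Omega$ rounds and a last model, then there is an $m$-maximal tree $\Xx$ on $M$, of successor length, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Xx\rest(\Omega+1)$ is via $\Sigma$, and $\lh(\Xx)<\Omega$ if all rounds have length ${<\Omega}$;
\item $\vec{\Tt}$ and $\Xx$ have the same last model and the same final degree;
\item $b^{\vec{\Tt}}$ drops in model, or in degree, exactly when $b^\Xx$ does;
\item in the absence of such drops, $i^{\vec{\Tt}}=i^\Xx$.
\end{enumerate}
\end{tm}

The last paragraph of the theorem follows from the first by \cite[Theorem 1.1]{FN}, because $M$ is $m$-standard by \cite{FSFNI} (see \cite[Remark 2.2]{FN}). So our task is to construct $\Sigma$. We do not claim that it agrees with the strategy we are given.

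The cardinals allowed in (B) include $(2^\kappa)^+$ for every infinite $\kappa$, and every inaccessible. For these cardinals and for globally tame premice, Schlutzenberg's question has a positive answer.

\begin{cor}
Let $\Omega>\om$ be regular, with $\kappa^{\aleph_0}<\Omega$ for all $\kappa<\Omega$. For a countable, $m$-sound, globally tame $M$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M$ is $(m,\Omega+1)$-iterable;
\item $M$ is $(m,\Omega,\Omega+1)^*$-iterable;
\item $M$ has strategies $\Sigma,\Sigma^*$ as in Theorem \ref{tm:main}.
\end{enumerate}
\end{cor}
\begin{proof}
Each of (ii) and (iii) implies (i). From (i) the theorem gives (iii), with $\Sigma$ having weak Dodd-Jensen. The existence of such a $\Sigma$ implies (ii), by \cite[Theorem 1.2]{IFS}.
\end{proof}

\begin{cor}
Let $M$ be countable, $m$-sound, globally tame and $(m,\theta)$-iterable for every ordinal $\theta$. Then $M$ has a single strategy for all set-sized optimal stacks, every iterate of which is a normal iterate via its first round.
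\end{cor}
\begin{proof}
Apply (B) to each $\Omega=(2^\kappa)^+$, with a fixed enumeration of $M$. Weak Dodd-Jensen strategies are unique, so the strategies $\Sigma$ extend one another. Hence so do the strategies $\Sigma^*$.
\end{proof}

The second half of \cite[Question 1.3]{IFS} asks whether an uncountable $(m,\Omega,\Omega+1)^*$-iterable premouse has an $(m,\om_1+1)$-strategy with inflation condensation. Case (A) gives the minimal version of this for globally tame $M$ and $\Omega>\card(M)^{\aleph_0}$, using only normal iterability.

Here is the idea. We build one long tree $\Xx$ which inflates all the shorter trees at which a choice of branch has to be made. Then $\Sigma(\Tt)$ is the branch that $\Xx$ induces on $\Tt$, and commutativity of inflation yields condensation. The danger is that $\Xx$ contains many complete copies of $\Tt$, on which an arbitrary strategy may induce different branches. To prevent this, we first pass to a strategy which makes the height of the common part model Woodin whenever it can. By global tameness, the tree never returns below such a stage. The main step, Lemma \ref{lem:key}, shows that this preference is inherited under tree embeddings. It follows that each relevant $\Tt$ is completely copied at most once.

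The comparison of trees by inflation is Schlutzenberg's \cite[\S5]{IFS}. He also reads off branches from a large inflation in \cite[Theorem 7.3]{IFS}, there assuming strong hull condensation. Our analysis of two branches adapts arguments of Martin and Steel \cite{IT,outline}, and starting afresh above a Woodin cardinal is familiar from the theory of tame mice \cite{many}. Lemma \ref{lem:descent} is a form of the Dodd-Jensen argument. Lemma \ref{lem:count} is related to the direct limits of trees in \cite[\S6]{FN} and \cite[\S1.2]{SS}.

In \S\ref{sec:prelim} we record what we use from the literature. Sections \ref{sec:sealed} and \ref{sec:eager} analyze the stages at which branches are not unique. Case (A) is proved in \S\ref{sec:strategy} and case (B) in \S\ref{sec:countable}. In \S\ref{sec:open} we say what remains open.

\subsection{Notation}

We work in $\mathsf{ZFC}$ and use the notation of \cite{FN}. Premice are set-sized, pure extender and Mitchell-Steel indexed. \emph{Inflation} and \emph{tree embedding} always mean the minimal versions. A \emph{drop} is a drop in model or degree. We write $\exit^\Tt_\alpha=M^\Tt_\alpha|\lh(E^\Tt_\alpha)$. For $\Tt$ of limit length, $\delta(\Tt)$ is the supremum of the indices used in $\Tt$, and a \emph{branch} of $\Tt$ is a cofinal branch. We put $\delta(\Tt\rest0)=0$. A strategy \emph{follows} $\Tt$ if $\Tt$ is via it. A \emph{continuation} of $\Tt$ is a normal tree extending $\Tt$, possibly $\Tt$ itself.

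From \S\ref{sec:sealed} on, $M$ is a fixed $m$-sound, globally tame, $(m,\Theta+1)$-iterable premouse, where $\Theta>\card(M)$ is regular. Unless we say otherwise, a \emph{tree} is then an $m$-maximal tree on $M$, and a \emph{strategy} is an $(m,\Theta+1)$-strategy for $M$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Minimal inflation}

Facts \ref{fact:emb}--\ref{fact:comm} concern trees on a standard premouse and involve no strategy.

\begin{fact}[{\cite[3.3--3.12]{FN}}]\label{fact:emb}
A tree embedding $\Pi:\Tt\hookrightarrow\Xx$ assigns to each $\alpha<\lh(\Tt)$ an interval $I_\alpha=[\gamma_\alpha,\delta_\alpha]_\Xx$, with $\gamma_0=0$ and $\gamma_{\alpha+1}=\delta_\alpha+1$. The map $\alpha\mapsto\gamma_\alpha$ is continuous. It preserves degrees, and it preserves and reflects the tree order and the presence of drops. Each $\xi\leq_\Xx\delta_\alpha$ lies in $I_\beta$ for some $\beta\leq_\Tt\alpha$.

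If $\xi\in I_\alpha$ and $(\gamma_\alpha,\xi]_\Xx$ does not drop, there is an ultrapower map $\pi_{\alpha\xi}:M^\Tt_\alpha\to M^\Xx_\xi$ of degree $\deg^\Tt(\alpha)$. These maps commute with the iteration maps. Write $\pi_\alpha=\pi_{\alpha\gamma_\alpha}$. For limit $\alpha$ we have $\sup\pi_\alpha``\delta(\Tt\rest\alpha)=\delta(\Xx\rest\gamma_\alpha)$, and the generators of $\pi_\alpha$ lie below this ordinal.

Let $\alpha=\pred^\Tt(\beta+1)$, $\kappa=\crit(E^\Tt_\beta)$ and $\xi=\pred^\Xx(\gamma_{\beta+1})$. Then $\xi\in I_\alpha$. If $\Tt$ does not drop at $\beta+1$, then
\begin{equation}\label{eq:agree}
\pi_{\alpha\xi}(\kappa)=\crit(E^\Xx_{\delta_\beta})\quad\text{and}\quad
\pi_{\alpha\xi}\rest\pow(\kappa)\sub\pi_{\alpha'}\text{ for all }\alpha'>\alpha.
\end{equation}
\end{fact}

Call $\Pi$ \emph{final} if $\Tt$ has a last node $\theta$ and $\gamma_\theta$ is the last node of $\Xx$.

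\begin{fact}[{\cite[3.23--3.27]{FN}}]\label{fact:inf}
An inflation $\Xx$ of $\Tt$ determines a set $C\sub\lh(\Xx)$, a map $f:C\to\lh(\Tt)$, and for $\xi\in C$ an embedding $\Pi_\xi$ of $\Tt\rest(f(\xi)+1)$ into $\Xx\rest(\xi+1)$. Its intervals are written $I_{\xi;\beta}=[\gamma_{\xi;\beta},\delta_{\xi;\beta}]_\Xx$, and $\delta_{\xi;f(\xi)}=\xi$.
\begin{enumerate}
\item $0\in C$. If $\xi\in C$, $\xi<_\Xx\xi'$ and $(\xi,\xi']_\Xx$ does not drop, then $\xi'\in C$.
\item If $\xi'\in I_{\xi;\beta}$, then $\xi'\in C$, $f(\xi')=\beta$, and $\Pi_{\xi'},\Pi_\xi$ have the same intervals below $\beta$. In particular, $f$ is weakly increasing along branches.
\item If $\xi\in C$ and $f(\xi)+1<\lh(\Tt)$, then $E^\Tt_{f(\xi)}$ has a copy in $\es_+(M^\Xx_\xi)$, which is a legal next extender. We say that $\Tt$ \emph{requests} it at $\xi$. The inflation may be continued with any legal extender whose index does not exceed that of the request, if there is a request.
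\item $E^\Xx_\xi$ is \emph{copied} if it is the request, and \emph{inflationary} otherwise. If it is copied, then $f(\xi+1)=f(\xi)+1$, and $\Pi_{\xi+1}$ extends $\Pi_\xi$ by the interval $\{\xi+1\}$. If it is inflationary and $\xi+1\in C$, then $f(\xi+1)=f(\pred^\Xx(\xi+1))$.
\end{enumerate}
Suppose that $\Xx$ has limit length. A branch $c$ of $\Xx$ \emph{induces} $a=f``c$ if $c\sub C$ and $a$ has no largest element. Then $a$ is a branch of $\Tt\rest\theta$, where $\theta=\sup a$. For wellfounded $c$, the tree $\Xx\conc c$ fails to be an inflation of $\Tt$ exactly when $c$ induces a branch $a$, and either $\theta=\lh(\Tt)$ or $a\neq[0,\theta)_\Tt$.
\end{fact}

A strategy $\Sigma$ has \emph{minimal inflation condensation} if, whenever $\Tt,\Xx$ as above are via $\Sigma$ and $\Sigma(\Xx)$ induces $a$, we have $a=\Sigma(\Tt\rest\theta)$.

\begin{fact}[Commutativity, {\cite[Lemma 6.1]{FN}}]\label{fact:comm}
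Let $\Xx_0,\Xx_1$ have successor length. Let $\Xx_1$ be an inflation of $\Xx_0$ with no request at its last node, and let $\Xx_2$ be an inflation of $\Xx_1$. Then $\Xx_2$ is an inflation of $\Xx_0$. Marking the three inflations with superscripts, we have:
\begin{enumerate}
\item $C^{02}\sub C^{12}$, and $f^{02}=f^{01}\circ f^{12}$ on $C^{02}$.
\item An extender of $\Xx_2$ is copied from $\Xx_0$ iff it is the copy of an extender of $\Xx_1$ which is copied from $\Xx_0$.
\item If $\xi\in C^{12}$, and $f^{12}(\xi)$ is the last node of $\Xx_1$ and lies in $C^{01}$, then $\xi\in C^{02}$.
\item If $\xi\in C^{02}$, $\beta\leq f^{02}(\xi)$ and $\gamma=\gamma^{01}_{f^{12}(\xi);\beta}$, then $\gamma^{02}_{\xi;\beta}=\gamma^{12}_{\xi;\gamma}$.
\end{enumerate}
\end{fact}

We also need to recall how $\Sigma^*$ is built, and where condensation enters.

\begin{fact}[{\cite[\S\S4--7 and Remark 10.8]{FN}}]\label{fact:norm}
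Let $\Yy$ be via $\Sigma$, of successor length. A normal tree $\Uu$ on $M^\Yy_\infty$ is converted into an inflation $X(\Yy,\Uu)$ of $\Yy$ whose inflationary extenders are the extenders of $\Uu$. This \emph{normalization} is determined by $\Yy$ and $\Uu$. If $\Uu$ has successor length, it has the same last model and degree as $\Uu$. If $\Uu$ has limit length, each branch of $X(\Yy,\Uu)$ determines a branch of $\Uu$. Using $\Sigma$ in this way defines a strategy $\Psi^\Sigma_\Yy$ for $M^\Yy_\infty$.

At a limit round one forms the \emph{minimal comparison} of the earlier normalizations $\Yy_\alpha$: at each step one uses the shortest extender requested by any $\Yy_\alpha$, and one stops when there is no request. Once this has stopped, it follows that only finitely many rounds drop, and that the last model of the comparison is the direct limit of the stack.

Condensation has just one role in these constructions. It ensures that the branches chosen by $\Sigma$ keep the tree being built an inflation of $\Yy$, or of each $\Yy_\alpha$.
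\end{fact}

\subsection{Lifting and weak Dodd-Jensen}

\begin{fact}[{\cite[\S4]{outline}, \cite[\S7]{MIM}, \cite[\S2]{inherit}}]\label{fact:lift}
Let $N$ be $n$-standard, $(S,m)\ins(N,n)$, and $k:P\to S$ an $m$-lifting embedding. An $m$-maximal tree $\Ss$ on $P$ lifts to an $n$-maximal tree $k\Ss$ on $N$, and so strategies for $N$ pull back to $P$. If $\Ss$ has a last model, of degree $d$, then there is a $d$-lifting $k^*:M^\Ss_\infty\to S^*$ with $(S^*,d)\ins(M^{k\Ss}_\infty,\deg^{k\Ss}_\infty)$. If $b^{k\Ss}$ does not drop, then $S^*\ins i^{k\Ss}(S)$, and this is proper if $b^\Ss$ drops in model. If $k\rest\mu=\id$ and all critical points of $\Ss$ are ${\geq\mu}$, then the same holds of $k^*$ and $k\Ss$.
\end{fact}

For $j:N\to N'$ we read $j(N)$ as $N'$. At type 3 premice, maps are extended beyond the squash by the Shift Lemma. If the image of a segment then lies beyond the target model, it is replaced by the corresponding ultrapower of that segment, as in \cite[Lemma 2.7]{FN}.

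Let $M$ be countable, with a fixed enumeration $e$. A strategy has \emph{weak Dodd-Jensen} if, whenever it follows $\Tt$ and $k:M\to S$ is a near $m$-embedding with $(S,m)\ins(M^\Tt_\infty,\deg^\Tt_\infty)$, then $S=M^\Tt_\infty$, $b^\Tt$ does not drop, and $i^\Tt\circ e\leq_{\mathrm{lex}}k\circ e$. Neeman and Steel \cite{NS} obtain such a strategy from any strategy for countable stacks, as the pullback of one of its tails. An $(m,\Omega+1)$-strategy with weak Dodd-Jensen is unique. By \cite[Theorem 3.34]{FN} it has minimal hull condensation, and hence minimal inflation condensation.

\section{Sealed branches}\label{sec:sealed}

\subsection{Wild extenders}

\begin{lem}\label{lem:wild}
Let $\Tt$ be a tree, with models $M_\alpha$ and extenders $E_\alpha$.
\begin{enumerate}
\item If $[0,\alpha]_\Tt$ does not drop in model, then $M_\alpha$ is globally tame.
\item Suppose that $\xi\leq_\Tt\alpha$, that $M_\xi$ and $M_\alpha$ have the same subsets of $\kappa$, and that all critical points along $(\xi,\alpha]_\Tt$ exceed $\kappa$. If $M_\alpha$ has a total wild extender with critical point $\kappa$, then so does $M_\xi$.
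\item If $E_\alpha$ is wild, then $[0,\alpha+1]_\Tt$ drops in model.
\end{enumerate}
\end{lem}
\begin{proof}
Let $j:N\to N'$ be an iteration map. The existence of a total wild extender passes down from $N'$ to $N$, as does the existence of one with a given critical point $\kappa<\crit(j)$. Indeed, if $N$ has no largest cardinal, these statements are witnessed in cardinal initial segments. Otherwise they are Boolean combinations of $\rSigma_1$ statements about the largest cardinal and $\kappa$. If $N$ is of type 3, use instead the induced map on $\Ult(N,F^N)$, which sends $\nu(F^N)$ to an ordinal ${\geq\nu(F^{N'})}$. This gives parts 1 and 2.

For part 3, let $\kappa=\crit(E_\alpha)$ and $\beta=\pred^\Tt(\alpha+1)$, and suppose that there is no drop in model. Then $M_\beta$ is globally tame, and $E_\alpha$ is total over each $M_\xi$ with $\beta\leq\xi\leq\alpha$. Since $E_\alpha$ is wild, $\kappa$ is a limit of Woodin cardinals of $M_\beta$.

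No $E_\eps$ with $\eps\geq\beta$ has critical point below $\kappa$. For otherwise, take a Woodin cardinal of $M_\beta$ in $(\crit(E_\eps),\kappa)$. By the initial segment condition, the restriction of $E_\eps$ to that cardinal gives a total wild extender on the sequence of $M_\beta|\kappa$.

So $\beta\leq_\Tt\alpha$, and all critical points along $(\beta,\alpha]_\Tt$ are ${\geq\kappa}$. Only the first can equal $\kappa$. In that case its extender measures the same sets as $E_\alpha$, and causes no drop in model. Hence part 2 applies to some $\xi$ for which $[0,\xi]_\Tt$ does not drop in model. This contradicts part 1.
\end{proof}

\begin{dfn}
An ordinal $\delta$ is \emph{$m$-regular} in $N$ if no bounded subset of $\delta$ is mapped cofinally into $\delta$ by a function which is $\rSigma_m^N$ in parameters. For $m=0$ we use the functions in $N$.

Let $b$ be a wellfounded branch of $\Tt$ and $\delta=\delta(\Tt)$. Then $b$ is \emph{sealed} if $b$ does not drop, $\delta$ is $m$-regular in $M^\Tt_b$, and $\delta$ is either Woodin in $M^\Tt_b$ or equal to $\OR(M^\Tt_b)$.

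A limit $\zeta<\lh(\Tt)$ is a \emph{sealed stage} of $\Tt$ if $[0,\zeta)_\Tt$ is sealed. A node of $\Tt$ is a \emph{barrier} if it is $0$, a sealed stage, or a limit of sealed stages.
\end{dfn}

\begin{lem}\label{lem:barrier}
Let $\zeta$ be a barrier of $\Tt$. Then $[0,\zeta]_\Tt$ does not drop, and $\crit(E^\Tt_\alpha)\geq\delta(\Tt\rest\zeta)$ for all $\alpha\geq\zeta$. So $\zeta\leq_\Tt\alpha$ for all $\alpha\geq\zeta$.
\end{lem}
\begin{proof}
It suffices to treat a sealed stage $\zeta$. Let $\delta=\delta(\Tt\rest\zeta)$, and let $\alpha\geq\zeta$ be least with $\crit(E^\Tt_\alpha)<\delta$. All subsets of $\delta$ in $\exit^\Tt_\alpha$ belong to $M^\Tt_\zeta$, so $E^\Tt_\alpha$ is wild. It is total, because $\delta$ is a cardinal of $M^\Tt_\alpha$. By minimality $\zeta\leq_\Tt\alpha$, with critical points ${\geq\delta}$ along $(\zeta,\alpha]_\Tt$. This contradicts parts 1 and 2 of Lemma \ref{lem:wild}.
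\end{proof}

\subsection{Viable branches}

\begin{dfn}
A tree is \emph{viable} if each of its initial segments of successor length is via some strategy. A branch $b$ of $\Tt$ is \emph{viable} if $\Tt\conc b$ is viable.

Let $\Pp$ be viable, of successor length. A continuation of $\Pp$ is \emph{forced over $\Pp$} if it is via every strategy which follows $\Pp$.
\end{dfn}

The next lemma is the argument behind \cite[Lemma 3.32]{FN}.

\begin{lem}\label{lem:hull}
\begin{enumerate}
\item Let $\Pi:\Tt\hookrightarrow\Xx$ be final. Continuations of $\Tt$ copy to continuations of $\Xx$, with $\Pi$ extending to final embeddings. Each strategy following $\Xx$ thereby pulls back to one following $\Tt$. In particular, if $\Xx$ is viable then so is $\Tt$.
\item Let $\Xx$ be an inflation of $\Tt$, and let the viable branch $c$ of $\Xx$ induce the branch $a$ of $\Tt\rest\theta$. Then there is a final embedding $(\Tt\rest\theta)\conc a\hookrightarrow\Xx\conc c$, and so $a$ is viable.
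\end{enumerate}
\end{lem}
\begin{proof}
For part 1, use the one-step copy extension \cite[3.19, 3.20]{FN} at successor steps. The new nodes of the two trees correspond bijectively and carry the same tree order, so branches pull back at limits. By \cite[Lemma 3.12]{FN} the models remain wellfounded. If player I leaves $\Tt$ at an earlier node, proceed in the same way with the restriction of $\Pi$.

For part 2, the intervals $I_{\xi;\beta}$ with $\xi\in c$ and $\beta<f(\xi)$ cohere. Add the interval $I_\theta=\{\lh(\Xx)\}$ and apply \cite[Lemma 3.12]{FN}.
\end{proof}

\begin{lem}\label{lem:invariant}
If $\Pi:\Tt\conc c\hookrightarrow\Xx\conc c'$ is final, then $c$ is sealed iff $c'$ is sealed.
\end{lem}
\begin{proof}
By Fact \ref{fact:emb} we may assume that neither branch drops. Let $\delta=\delta(\Tt)$ and $\delta'=\delta(\Xx)$. The map $\pi:M^\Tt_c\to M^\Xx_{c'}$ is a degree $m$ ultrapower map with generators below $\delta'=\sup\pi``\delta$. If $g$ witnesses that $\delta$ is not $m$-regular, then the image of $g$, cut down to values below $\delta'$, witnesses the same for $\delta'$.

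Suppose that $\delta$ is $m$-regular. Then $\pi$ is continuous at $\delta$. Also $\delta'$ is $m$-regular: for $m>0$, the hull of $\xi\cup\{x\}$ is bounded in $\delta$ whenever $\xi<\delta$, and $\pi$ preserves the bound. If $\delta<\rho_0(M^\Tt_c)$, then $\pi(\delta)=\delta'$, and Woodinness, being $\rPi_1$, transfers in both directions. Otherwise $\delta,\delta'$ are the ordinals $\rho_0$ of the two models. If the models are passive, both branches are sealed. If they are of type 3, neither is, by Lemma \ref{lem:wild}(1).
\end{proof}

\subsection{Comparing two branches}

\begin{dfn}
A continuation of $\Tt\conc c$ is \emph{low} if either it uses no further extender, or $\delta(\Tt)$ is Woodin in the exit model of the first further extender. In the latter case $\delta(\Tt)$ is Woodin in all later exit models too.

Let $\Uu$ have successor length. A premouse $S$ \emph{lies under} $\Uu$ if $(S,m)\ins(M^\Uu_\infty,\deg^\Uu_\infty)$, and either $S\neq M^\Uu_\infty$ or $b^\Uu$ drops. If here $S=M^\Uu_\infty$, then $b^\Uu$ drops in model, as $\deg^\Uu_\infty\geq m$.
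\end{dfn}

\begin{lem}\label{lem:two}
Let $\Tt$ have limit length $\theta<\Theta$, and let $\delta=\delta(\Tt)$.
\begin{enumerate}
\item Let $\Uu$ be a low continuation of $\Tt\conc d$. If $\alpha>\theta$ and $[0,\alpha]_\Uu$ does not drop, then $\theta<_\Uu\alpha$, $\crit(i^\Uu_{\theta\alpha})>\delta$, and $d$ is sealed.
\item Let $b\neq c$ be viable branches of $\Tt$, with $c$ unsealed. Then $b$ is sealed. Moreover, there are a viable low continuation $\Uu$ of $\Tt\conc c$ of successor length ${<\Theta}$, an $S$ lying under $\Uu$, and an $m$-embedding $\ell:M^\Tt_b\to S$ which is the identity or has critical point ${>\delta}$.
\item If $c$ is viable and unsealed, then every viable low continuation of $\Tt\conc c$ is forced over $\Tt\conc c$.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1: Let $\beta+1$ be the least element of $[0,\alpha]_\Uu$ above $\theta$. By Lemma \ref{lem:wild}(3), $E^\Uu_\beta$ is not wild, so its critical point exceeds $\delta$. It is therefore applied to $M^\Tt_d$, without a drop. So $\pow(\delta)\cap M^\Tt_d\sub\exit^\Uu_\beta$ and $\delta<\rho_m(M^\Tt_d)$. Hence $d$ is sealed.

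Part 2: We use the branch uniqueness theorem and its proof \cite[Theorem 6.10]{outline}. They show that $\delta$ is Woodin with respect to all $A\sub\delta$ in $M^\Tt_b\cap M^\Tt_c$, and that
\begin{equation}\label{eq:zipper}
\rg(i^\Tt_{\alpha b})\cap\rg(i^\Tt_{\beta c})\cap\delta\ \text{ is bounded in }\delta
\end{equation}
whenever these two maps exist.

Continue $\Tt\conc b$ and $\Tt\conc c$ by comparison, using strategies which follow them. This yields $\Uu_b,\Uu_c$, of length ${<\Theta}$, with last models $N_b,N_c$. The subsets of $\delta$ in any exit model of the comparison belong to $M^\Tt_b\cap M^\Tt_c$, so both continuations are low.

We cannot have $N_b=N_c$ with a drop on both main branches. For then the embeddings following the last drops would both be the core map, and so would be given by the same sequence of extenders. No extender is used on both sides of the comparison. So both continuations would be trivial, and $b,c$ would share a tail. Since the last model of a dropping branch is unsound, we can therefore write $\{b,c\}=\{d,d'\}$ so that the main branch of $\Uu_d$ does not drop and $(N_d,m)\ins(N_{d'},\deg^{\Uu_{d'}}_\infty)$.

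We show that any such $d$ is sealed. By part 1 we may assume that $\Uu_d=\Tt\conc d$. Then $\pow(\delta)\cap M^\Tt_d\sub\pow(\delta)\cap N_{d'}\sub M^\Tt_{d'}$, so $\delta$ is Woodin in $M^\Tt_d$ or is its height. Suppose that $g$ witnesses a failure of $m$-regularity. If $g\in N_{d'}$ then $g\in M^\Tt_{d'}$. Otherwise $M^\Tt_d=N_{d'}$ and this model has $\rho_m=\delta$, so $\Uu_{d'}$ is also trivial and $g$ is $\rSigma_m$ over $M^\Tt_{d'}$. In either case $\rg(g)$ is contained in the ranges of the tail embeddings of both branches, contrary to \eqref{eq:zipper}.

So $d=b$, and $c$ cannot serve as $d$. Hence $S=N_b$ lies under $\Uu=\Uu_c$. By part 1, the iteration map $\ell:M^\Tt_b\to N_b$ is as required.

Part 3: At a later limit stage every branch drops, by part 1. So at most one branch is viable there, by part 2.
\end{proof}

\section{Eager trees}\label{sec:eager}

\begin{dfn}
A tree of limit length ${<\Theta}$ is \emph{ripe} if it has a sealed viable branch. A viable tree $\Tt$ is \emph{eager} if $[0,\theta)_\Tt$ is sealed whenever $\theta<\lh(\Tt)$ and $\Tt\rest\theta$ is ripe. A strategy is \emph{eager} if all trees via it are eager.
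\end{dfn}

By Lemma \ref{lem:two}(2), a tree with two viable branches is ripe.

\begin{lem}\label{lem:stretch}
Let $\Tt$ be eager, of length ${\leq\Theta}$. If $\Tt$ has a largest barrier $\zeta$, then $\Tt$ is forced over $\Tt\rest(\zeta+1)$. If $\Tt$ has limit length, then it has a branch.
\end{lem}
\begin{proof}
No limit stage after $\zeta$ is sealed. So $\Tt$ is not ripe at such a stage, and the branch taken there is the only viable one. This proves the first statement, and the second when there is a largest barrier. Otherwise the barriers are cofinal, and they generate a branch by Lemma \ref{lem:barrier}.
\end{proof}

\subsection{Stacks of forced trees}

Forced trees can be normalized by an arbitrary strategy.

\begin{lem}\label{lem:forced}
Let $\Pp$ be viable of length $\zeta+1<\Theta$, where $\zeta$ is $0$ or a limit. Let $\mu=\delta(\Pp\rest\zeta)$, and let $\Sigma$ follow $\Pp$.
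\begin{enumerate}
\item Let $\Yy$ be forced over $\Pp$, of successor length ${<\Theta}$. Then $\Psi^\Sigma_\Yy$ is a $(\deg^\Yy_\infty,\Theta+1)$-strategy for the trees $\Uu$ on $M^\Yy_\infty$ with all critical points ${\geq\mu}$. If $\Uu$ is via $\Psi^\Sigma_\Yy$ and $\lh(\Uu)<\Theta$, then $X(\Yy,\Uu)$ is a continuation of $\Pp$ via $\Sigma$.
\item Let $\Yy_n$, for $n<\om$, be forced over $\Pp$ and of successor length ${<\Theta}$. Suppose that $\Yy_{n+1}=X(\Yy_n,\Uu_n)$, where $\Uu_n$ has all critical points ${\geq\mu}$. Then only finitely many $b^{\Uu_n}$ drop, and the stack $\langle\Uu_n\rangle_{n<\om}$ has a wellfounded direct limit.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Zz$ be an inflation of $\Yy$ via $\Sigma$, of limit length, whose inflationary extenders have critical points ${\geq\mu}$. We check that $\Zz\conc\Sigma(\Zz)$ is again an inflation of $\Yy$. Before stage $\zeta$ all requests have index ${<\mu}$, so all extenders are copied, and $\Zz$ agrees with $\Pp$ through stage $\zeta$. Inflationary extenders are applied at nodes ${\geq\zeta}$. Hence $f(\xi)\geq\zeta$ for all $\xi\geq\zeta$ in $C$. So a branch $a$ induced at a stage beyond $\zeta$ is a branch of $\Yy\rest\theta$ for some $\theta>\zeta$. It is viable by Lemma \ref{lem:hull}, and since $\Yy$ is forced, $a=[0,\theta)_\Yy$.

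By Fact \ref{fact:norm} these are the only instances of condensation needed for part 1. They also suffice for the minimal comparison of the $\Yy_n$. Indeed, by Fact \ref{fact:comm}(2), a $\Yy_n$-inflationary extender of that comparison is an iterated copy of an extender of some $\Uu_j$, and copying does not lower critical points. So the comparison terminates as in \cite[Lemma 5.2]{FN}, and part 2 follows.
\end{proof}

\begin{dfn}
Let $\Pp$ be viable of length $\zeta+1<\Theta$, with $\zeta$ a barrier. A \emph{descent from $\Pp$} is a continuation $\Ss$ of $\Pp$, of successor length ${<\Theta}$, such that there are an $S$ lying under $\Ss$ and an $m$-lifting $k:M^\Pp_\zeta\to S$ with $k\rest\delta(\Pp\rest\zeta)=\id$.
\end{dfn}

\begin{lem}\label{lem:descent}
\begin{enumerate}
\item No descent from $\Pp$ is forced over $\Pp$.
\item Let $\Tt$ have a sealed viable branch $b$ and an unsealed viable branch $c$. Then some strategy follows $\Tt\conc b$ and follows no descent from it.
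\end{enumerate}
\end{lem}
\begin{proof}
In part 1 let $\Pp'=\Pp$. In part 2 let $\Pp=\Tt\conc b$ and $\Pp'=\Tt\conc c$. Let $\zeta$ be the last node of these trees, $P=M^\Pp_\zeta$ and $\mu=\delta(\Pp\rest\zeta)$. By Lemma \ref{lem:barrier}, continuations of $\Pp$ can be regarded as $m$-maximal trees on $P$ with critical points ${\geq\mu}$.

A \emph{state} is a triple $(\Yy,S,k)$ such that $\Yy$ is forced over $\Pp'$ and has successor length ${<\Theta}$, $(S,m)\ins(M^\Yy_\infty,\deg^\Yy_\infty)$, and $k:P\to S$ is $m$-lifting with $k\rest\mu=\id$. Given a state and a strategy $\Sigma$ following $\Pp'$, the $k$-pullback of $\Psi^\Sigma_\Yy$ gives a strategy $\Sigma^k$ following $\Pp$.

Suppose that $\Sigma^k$ follows a descent $\Ss$. Let $\Uu=k\Ss$ and $\Yy'=X(\Yy,\Uu)$. Composing the embedding which witnesses the descent with $k^*$, we get $k':P\to S'\ins M^{\Yy'}_\infty$. By Fact \ref{fact:lift}, either $b^\Uu$ drops or $S'\pins i^\Uu(S)$. If $\Yy'$ is forced over $\Pp'$, then $(\Yy',S',k')$ is a new state. By Lemma \ref{lem:forced}(2), this step cannot be repeated infinitely often.

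Part 1: A forced descent $\Ss$ provides a first state. At any state, $\Ss$ is via $\Sigma^k$ for \emph{every} $\Sigma$ following $\Pp$. So $\Yy'=X(\Yy,k\Ss)$ is via every such $\Sigma$, that is, $\Yy'$ is forced. The step can thus be repeated forever, a contradiction.

Part 2: Lemma \ref{lem:two} provides a first state $(\Yy_0,S_0,\ell)$ with $\Yy_0$ low. Here $\mu$ is Woodin in $S_0$ or is its height. Fix $\Sigma$ following $\Pp'$. The step preserves lowness. For if $\Yy\neq\Pp'$, then the extender of $\Yy'$ at $\zeta$ is no longer than that of $\Yy$. And if $\Yy=\Pp'$, then that extender, if there is one, comes from $S$, and $S\ins S_0$. So $\Yy'$ is always forced, by Lemma \ref{lem:two}(3). After finitely many steps we must reach a state at which $\Sigma^k$ follows no descent.
\end{proof}

\begin{lem}\label{lem:eager}
There is an eager strategy.
\end{lem}
\begin{proof}
Play by any strategy until it first proposes an unsealed branch for a ripe tree $\Tt$. Choose instead a sealed viable $b$, and from then on play by a strategy $\Sigma'$ given by Lemma \ref{lem:descent}(2).

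Suppose that $\Sigma'$ later chooses an unsealed $c'$ for a tree $\Tt'$ which has a sealed viable branch $b'$. Let $\Uu,S,\ell$ be given by Lemma \ref{lem:two}(2) for $\Tt',b',c'$. Then $\Sigma'$ follows $\Uu$, by Lemma \ref{lem:two}(3). The node $\theta=\lh(\Tt)$ is a barrier, so it lies on $b'$. Now $\ell\circ i^{\Tt'}_{\theta b'}$ shows that $\Uu$ is a descent from $\Tt\conc b$, a contradiction.
\end{proof}

\subsection{Eagerness under tree embeddings}

\begin{lem}\label{lem:key}
Let $\Tt$ be ripe, let $\Xx$ be eager of length $\eta+1<\Theta$, and let $\Pi:\Tt\conc c\hookrightarrow\Xx$ be final. Then $c$ and $[0,\eta)_\Xx$ are sealed.
\end{lem}
\begin{proof}
Suppose not. By Lemma \ref{lem:invariant} neither is sealed, and by Lemma \ref{lem:hull}, $c$ is viable. Fix a sealed viable branch $b$ of $\Tt$. We will produce a forced descent.

Let $\zeta<\eta$ be a barrier of $\Xx$. Then $\zeta<_\Xx\eta$, so $\zeta\in I_\alpha$ for some $\alpha\in c$. For $\beta>\alpha$ we have $\gamma_\beta>\zeta$, so $\gamma_\alpha\leq_\Xx\zeta<_\Xx\gamma_\beta$, and so $\alpha<_\Tt\beta$. Thus $\alpha\in b\cap c$. Since $b\cap c$ is bounded, $\Xx$ has a largest barrier, and it is below $\eta$. From now on let $\zeta$ be this barrier, with $\alpha$ as above. Put
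\[ \Pp=\Xx\rest(\zeta+1),\qquad P=M^\Xx_\zeta,\qquad \mu=\delta(\Xx\rest\zeta),\qquad \sigma=\pi_{\alpha\zeta}:M^\Tt_\alpha\to P.\]

Let $\Uu,S,\ell$ be given by Lemma \ref{lem:two}(2) for $\Tt,b,c$. A strategy which follows $\Pp$ follows $\Xx$, by Lemma \ref{lem:stretch}. Its pullback under $\Pi$ follows $\Uu$, by Lemma \ref{lem:two}(3). So the copy $\Uu'$ of $\Uu$ to a continuation of $\Xx$ exists and is forced over $\Pp$. Let $\pi:M^\Uu_\infty\to M^{\Uu'}_\infty$ be the last map of the extended embedding. Then $S'=\pi(S)$ lies under $\Uu'$. Define
\[ \tau=\pi\circ\ell\circ i^\Tt_{\alpha b}:M^\Tt_\alpha\to S'. \]
It remains to factor $\tau$ through $\sigma$.

Let $\beta+1$ be the successor of $\alpha$ in $b$, let $\kappa=\crit(E^\Tt_\beta)$, and let $\xi=\pred^\Xx(\gamma_{\beta+1})$. As $\zeta$ is a barrier, we have $\zeta\leq_\Xx\xi$, $i^\Xx_{\zeta\xi}\rest\mu=\id$ and $\crit(E^\Xx_{\delta_\beta})\geq\mu$. Also $\pi_{\alpha\xi}=i^\Xx_{\zeta\xi}\circ\sigma$. Since $b$ does not drop, \eqref{eq:agree} applies. It gives $\sigma(\kappa)\geq\mu$ and $\pi(\kappa)\geq\mu$, and for $A\in\pow(\kappa)\cap M^\Tt_\alpha$,
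\[ \sigma(A)\cap\mu=\pi(A)\cap\mu=\tau(A)\cap\mu. \]
The second equality holds because $\ell(i^\Tt_{\alpha b}(A))\cap\kappa=A$. So $\sigma$ and $\tau$ have the same derived $(\kappa,\mu)$-extender.

Now $i^\Xx_{0\zeta}=\sigma\circ i^\Tt_{0\alpha}$, and $P$ is generated by $\rg(i^\Xx_{0\zeta})\cup\mu$. So $P$ is the degree $m$ ultrapower of $M^\Tt_\alpha$ by that extender. The factor map
\[ k:P\to S',\qquad k(\sigma(g)(a))=\tau(g)(a)\quad\text{for }a\in[\mu]^{<\om}, \]
is $m$-lifting, and $k\rest\mu=\id$. (If $\zeta=0$ then $k=\tau$.) Thus $\Uu'$ is a forced descent from $\Pp$, contradicting Lemma \ref{lem:descent}(1).
\end{proof}

We deduce that an eager inflation completes a ripe tree at most once.

\begin{lem}\label{lem:once}
Let $\Xx$ be eager of length $\eta+1<\Theta$. Suppose that $\Xx\rest\eta$ is an inflation of $\Tt$, and that $[0,\eta)_\Xx$ induces a branch $a$ of a ripe tree $\Tt\rest\theta$. Then $a$ and $[0,\eta)_\Xx$ are sealed, and $\Xx\rest\eta$ is an inflation of $\Tt\rest\theta$, with the same $C$ and $f$.
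\end{lem}
\begin{proof}
The first assertion follows from Lemmas \ref{lem:hull}(2) and \ref{lem:key}. For the second it suffices to see that $f(\xi)<\theta$ for all $\xi<\eta$ in $C$. Let $\xi$ be the least counterexample. Then $\xi$ is a limit, $f(\xi)=\theta$, and $[0,\xi)_\Xx$ induces a branch of $\Tt\rest\theta$. By the first assertion, applied at $\xi$, this is a sealed stage. So $\xi<_\Xx\eta$, and $\theta=f(\xi)\in a$, which is absurd.
\end{proof}

\section{A strategy with minimal inflation condensation}\label{sec:strategy}

\subsection{Comparison of ripe trees}

Let $\Tt$ have limit length. We say that $\Xx$ \emph{answers $\Tt$ with $a$ at $\eta$} if $\eta<\lh(\Xx)$ is a limit, $\Xx\rest\eta$ is an inflation of $\Tt$, and $[0,\eta)_\Xx$ induces the branch $a$ of $\Tt$ itself. Then $\Xx\rest(\eta+1)$ is no longer an inflation of $\Tt$, so $\eta$ and $a$ are unique.

Fix a set $\mathscr{T}$ of ripe trees with $\card(\mathscr{T})<\Theta$.

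\begin{lem}\label{lem:comparison}
There is an eager tree $\Xx$, of successor length ${<\Theta}$, such that for each $\Tt\in\mathscr{T}$, either $\Xx$ answers $\Tt$, or $\Xx$ answers some ripe $\Tt\rest\theta$, where $\theta<\lh(\Tt)$, with a branch other than $[0,\theta)_\Tt$.
\end{lem}
\begin{proof}
We build $\Xx$ via an eager strategy. Call $\Tt\in\mathscr{T}$ \emph{live at $\xi$} if $\Xx\rest(\xi+1)$ is an inflation of $\Tt$. Let $E^\Xx_\xi$ be the shortest extender requested at $\xi$ by a live tree. If there is no request, stop.

By Fact \ref{fact:inf}, a tree $\Tt$ ceases to be live only at a limit $\eta$ where a branch $a$ of some $\Tt\rest\theta$ is induced, with $\theta=\lh(\Tt)$ or $a\neq[0,\theta)_\Tt$. In the second case $\Tt\rest\theta$ has two viable branches. So in both cases it is ripe. By Lemma \ref{lem:once}, $\eta$ is a sealed stage, and $\Xx$ answers $\Tt\rest\theta$ with $a$ at $\eta$. It therefore suffices to show that the construction stops, with no tree live at the end.

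Suppose that it reaches length $\Theta+1$. For each $\xi+1<_\Xx\Theta$, choose a live $\Tt$ which requested $E^\Xx_\xi$, and let $\beta=f(\xi)$, computed for $\Tt$. There are fewer than $\Theta$ such pairs $(\Tt,\beta)$, so one pair occurs at two nodes $\xi+1<_\Xx\xi'+1$. Then
\[ \beta+1=f(\xi+1)\leq f(\pred^\Xx(\xi'+1))=\pred^\Tt(\beta+1), \]
which is impossible. So there is a last node $\xi^*<\Theta$.

Suppose that some tree is live at $\xi^*$, and let $\zeta$ be the largest barrier of $\Xx$. No tree ceases to be live in $(\zeta,\xi^*]$. The members of $\mathscr{T}$ have limit length, so a live one makes a request at $\xi$ whenever $\xi$ belongs to its set $C$. We show that there is a request at $\xi^*$, a contradiction. If $\xi^*=\zeta$, then $[0,\xi^*]_\Xx$ does not drop, so every live tree makes a request. Otherwise choose $\nu\geq\zeta$ such that $\nu+1\leq_\Xx\xi^*$ and $(\nu+1,\xi^*]_\Xx$ does not drop. A tree which requested $E^\Xx_\nu$ is still live at $\xi^*$. Its set $C$ contains $\nu+1$, and hence $\xi^*$.
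\end{proof}

\subsection{Reading off the strategy}

Fix such an $\Xx$. Define a partial strategy $\Lambda$ by recursion, as follows. Let $\Tt$ be via $\Lambda$, of limit length ${<\Theta}$.
\begin{enumerate}[label=--]
\item If $\Tt$ is not ripe, $\Lambda(\Tt)$ is its unique viable branch.
\item If $\Tt\in\mathscr{T}$, $\Lambda(\Tt)$ is the branch with which $\Xx$ answers $\Tt$.
\end{enumerate}
In all other cases $\Lambda(\Tt)$ is undefined.

\begin{lem}\label{lem:Lambda}
\begin{enumerate}
\item Let $\Tt$ be via $\Lambda$, of limit length ${<\Theta}$. Then $\Tt$ is eager and has a viable branch. If $\Tt$ is not ripe or $\Tt\in\mathscr{T}$, then $\Lambda(\Tt)$ exists and $\Tt\conc\Lambda(\Tt)$ is eager.
\item Let $\Tt,\Yy$ be via $\Lambda$, with $\Yy$ an inflation of $\Tt$. If $\Lambda(\Yy)$ induces the branch $a$ of $\Tt\rest\theta$, and $\Lambda(\Tt\rest\theta)$ is defined, then $a=\Lambda(\Tt\rest\theta)$.
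\end{enumerate}
\end{lem}
\begin{proof}
Part 1: By induction $\Tt$ is eager. If it has a largest barrier, it has a viable branch by Lemma \ref{lem:stretch}. Otherwise let $\langle\theta_\iota\rangle$ enumerate its sealed stages, which are cofinal. Each $\Tt\rest\theta_\iota$ is ripe, so $\Xx$ answers it with $[0,\theta_\iota)_\Tt$, at some stage $\eta_\iota$. Thus $\Xx\rest(\eta_\iota+1)$ is an inflation of $\Tt$, in which $f$ first reaches $\theta_\iota$ at $\eta_\iota$. So the $\eta_\iota$ increase. Let $\eta<\lh(\Xx)$ be their supremum. Each $\eta_\iota$ is a sealed stage by Lemma \ref{lem:once}, so $\eta_\iota<_\Xx\eta$. Hence $[0,\eta)_\Xx$ induces a branch of $\Tt$, which is viable by Lemma \ref{lem:hull}.

If $\Tt$ is not ripe, its viable branch is unique. If $\Tt\in\mathscr{T}$, the second alternative of Lemma \ref{lem:comparison} is excluded, because $\Tt$ is via $\Lambda$. So $\Xx$ answers $\Tt$. The answer is viable and sealed, by Lemmas \ref{lem:hull} and \ref{lem:once}.

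Part 2: Let $b=\Lambda(\Yy)$. By Lemma \ref{lem:hull}, $a$ is viable, so we may assume that $\Tt\rest\theta$ is ripe. Apply Lemma \ref{lem:once} to the eager tree $\Yy\conc b$. It shows that $b$ is sealed and that $\Yy$ is an inflation of $\Tt\rest\theta$. In particular $\Yy$ is ripe, so $\Xx$ answers $\Yy$ with $b$ at some $\eta$. Fact \ref{fact:comm} now applies to
\[ \Xx_0=(\Tt\rest\theta)\conc a,\qquad \Xx_1=\Yy\conc b,\qquad \Xx_2=\Xx\rest(\eta+1). \]
So $\Xx_2$ is an inflation of $\Xx_0$, with $\eta\in C^{02}$ and $f^{02}(\eta)=\theta$. At the least $\xi$ with $f^{02}(\xi)=\theta$, the tree $\Xx$ answers $\Tt\rest\theta$ with $a$. Hence $\Lambda(\Tt\rest\theta)=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main} under \textup{(A)}]
There are at most $\card(M)^{<\Omega}<\Theta$ trees of length ${<\Omega}$, and $\Omega<\Theta$. Let $\mathscr{T}$ consist of all the ripe ones. By Lemma \ref{lem:Lambda}(1), $\Lambda$ is defined on all of its trees of limit length ${<\Omega}$. These trees are viable, so no illfounded model arises. Each tree via $\Lambda$ of length $\Omega$ has a viable branch, and this is its only branch, since $\cof(\Omega)>\om$. Adding these branches gives an $(m,\Omega+1)$-strategy $\Sigma$.

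For inflations of length ${<\Omega}$, minimal inflation condensation is Lemma \ref{lem:Lambda}(2). An inflation of length $\Omega$ can only induce a branch of a tree of length $\Omega$, and such a branch is unique.
\end{proof}

\section{Countable premice}\label{sec:countable}

Under (B) there may be too many trees of length ${<\Omega}$ to compare them all. We compare only those in a suitable elementary submodel. To keep the limit rounds inside that model we need a counting lemma, which does not use tameness.

\subsection{Counting partial comparisons}

\begin{lem}\label{lem:count}
Let $\lambda<\om_1$ be a limit. Let $\langle\Yy_\alpha\rangle_{\alpha<\lambda}$ be trees of successor length, each an inflation of all the earlier ones, with no request at its last node. Let $Z$ be the collection of trees $\Zz$ of successor length such that $\Zz$ is an inflation of every $\Yy_\alpha$, and each extender of $\Zz$ is copied from some $\Yy_\alpha$. Then
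\[ \card(Z)\leq\big(\aleph_0+\sup\nolimits_{\alpha<\lambda}\card(\lh(\Yy_\alpha))\big)^{\aleph_0}. \]
\end{lem}
\begin{proof}
Let $\Zz\in Z$. The superscript $\alpha$ will refer to $\Zz$ as an inflation of $\Yy_\alpha$, and $\alpha\beta$ to $\Yy_\beta$ as an inflation of $\Yy_\alpha$. By Fact \ref{fact:comm}(2), each extender of $\Zz$ is copied from $\Yy_\alpha$ for all large $\alpha$. We claim that if $\zeta<\xi<\lh(\Zz)$, then for all large $\alpha$,
\begin{equation}\label{eq:thread}
\zeta,\xi\in C^\alpha,\qquad f^\alpha(\zeta)<f^\alpha(\xi),\qquad \zeta=\delta^\alpha_{\xi;f^\alpha(\zeta)}.
\end{equation}
This is an induction on $\xi$. The successor step is Fact \ref{fact:inf}(4). For limit $\xi$, take $\nu\geq\zeta$ with $\nu+1<_\Zz\xi$ and no drop in $(\nu+1,\xi]_\Zz$, and use Fact \ref{fact:inf}(1),(2).

Let the \emph{germ} of $\xi$ be the sequence $\langle f^\alpha(\xi)\rangle_\alpha$, modulo agreement on a tail of $\lambda$. By \eqref{eq:thread}, germs increase strictly with $\xi$ under eventual domination. It suffices to show that $\Zz$ is determined by the germ of its last node $\xi^*$.

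If $\xi^*\in C^\alpha$ and $\zeta=\delta^\alpha_{\xi^*;\eps}$, where $\eps<f^\alpha(\xi^*)$, then Fact \ref{fact:comm}(4), applied to $\eps+1$, gives
\[ f^\beta(\zeta)=\delta^{\alpha\beta}_{f^\beta(\xi^*);\eps}\quad\text{for all }\beta>\alpha. \]
By \eqref{eq:thread}, every $\zeta<\xi^*$ has this form for all large $\alpha$. So the germ of $\xi^*$ determines the set of germs of all nodes. Hence it determines $\lh(\Zz)$ and the germ of each node.

We can now recover $\Zz$ by recursion. Each extender is the shortest request. At a limit $\xi$, line \eqref{eq:thread} and Fact \ref{fact:emb} show that $\zeta+1<_\Zz\xi$ iff $f^\alpha(\zeta)+1\leq_{\Yy_\alpha}f^\alpha(\xi)$ for all large $\alpha$.
\end{proof}

\subsection{A strategy with weak Dodd-Jensen}

\begin{proof}[Proof of Theorem \ref{tm:main} under \textup{(B)}]
Fix an enumeration $e$ of $M$. Since $(2^{\aleph_0})^+\leq\Omega$, case (A) applies with $\om_1$ in place of $\Omega$. So by \cite{NS}, $M$ has an $(m,\om_1+1)$-strategy $\Gamma_0$ with weak Dodd-Jensen.

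Call a tree $\Tt$ of successor length ${<\Omega}$ \emph{correct} if, for every countable $K\prec\her_\Omega$ with $\Tt\in K$, the collapse of $\Tt$ is via $\Gamma_0$. A tree $\Tt$ of limit length has at most one branch $b$ such that $\Tt\conc b$ is correct. Let $\Gamma(\Tt)$ be this branch, when it exists. We will show that $\Gamma$ extends to an $(m,\Omega+1)$-strategy with weak Dodd-Jensen.

From now on put $\Theta=\Omega$. Let $\chi$ be large and regular. By the hypothesis on $\Omega$ there is $H\prec\her_\chi$ such that
\[ M,e,\Gamma_0,\Omega\in H,\qquad \card(H)<\Omega,\qquad H\cap\Omega\in\Omega,\qquad {}^\om H\sub H. \]
Every member of $H$ of cardinality ${<\Omega}$ is a subset of $H$. An \emph{$H$-tree} is a tree in $H$ of length ${<\Omega}$. Let $\mathscr{T}$ be the set of ripe $H$-trees, and let $\Lambda$ be as in \S\ref{sec:strategy}.

If $\Tt$ is an $H$-tree via $\Lambda$ of limit length, then $\Lambda(\Tt)$ is defined. It also belongs to $H$, since it either is generated by a countable set or is the only branch of $\Tt$. By Lemma \ref{lem:Lambda}(2), $\Lambda$ has minimal inflation condensation on $H$-trees.

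\begin{clm}
The construction of Fact \ref{fact:norm}, applied to $\Lambda$, succeeds for countable stacks whose rounds belong to $H$ and have length ${<\Omega}$. Their normalizations are $H$-trees via $\Lambda$.
\end{clm}
\begin{proof}
In a round $\Uu$ played on $M^\Yy_\infty$, each tree presented to $\Lambda$ is definable from $\Yy$, an initial segment of $\Uu$, and an ordinal in $H\cap\Omega$. So it is an $H$-tree.

At a limit round, the sequence $\langle\Yy_\alpha\rangle_{\alpha<\lambda}$ of normalizations is in $H$. So is the set $Z$ of Lemma \ref{lem:count}. As $\card(Z)<\Omega$, we have $Z\sub H$. We show by induction that the minimal comparison $\Zz$ can be continued via $\Lambda$, with its successor length initial segments in $Z$. It must then stop at a member of $Z$.

Only a limit stage $\xi$ needs attention. If $\cof(\xi)=\om$, then $\Zz\rest\xi\in H$, and condensation on $H$-trees applies. Suppose that $\cof(\xi)>\om$. By Lemma \ref{lem:Lambda}(1), $\Zz\rest\xi$ has a viable branch $c$. If $c$ induces a branch of some $\Yy_\alpha\rest\theta$, then $\cof(\theta)>\om$, so that branch is $[0,\theta)_{\Yy_\alpha}$. Hence $(\Zz\rest\xi)\conc c\in Z\sub H$, and $\Lambda(\Zz\rest\xi)=c$.
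\end{proof}

These stacks are closed under countable concatenation, and every embedding of $M$ into a segment of one of their models lies in $H$. So the construction of \cite{NS} can be run with these stacks alone. It gives an $H$-tree $\Yy$ via $\Lambda$ and a near $m$-embedding $\pi:M\to S\ins M^\Yy_\infty$, with $\pi\in H$, such that the $\pi$-pullback $\Gamma_H$ of $\Psi^\Lambda_\Yy$ has weak Dodd-Jensen on $H$-trees. The branches it chooses for $H$-trees are in $H$.

Write $\Tt^*=X(\Yy,\pi\Tt)$, when this exists. The map $\Tt\mapsto\Tt^*$ is definable from $\Yy$ and $\pi$. If $\Tt$ is an $H$-tree via $\Gamma_H$, then $\Tt^*$ exists and is via $\Lambda$, so it is eager.

\begin{clm}\label{clm:branch}
Let $\Tt$ have limit length ${\leq\Omega}$. If $(\Tt\rest(\xi+1))^*$ exists and is eager for each $\xi<\lh(\Tt)$, then $\Tt$ has a branch.
\end{clm}
\begin{proof}
$\Tt^*$ has limit length ${\leq\Omega}$, and each of its proper initial segments is an initial segment of some $(\Tt\rest(\xi+1))^*$. So it is eager, and has a branch by Lemma \ref{lem:stretch}. This determines a branch of $\pi\Tt$, and hence one of $\Tt$.
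\end{proof}

\begin{clm}\label{clm:correct}
Every $H$-tree via $\Gamma_H$ of successor length is correct.
\end{clm}
\begin{proof}
This is the usual uniqueness argument; compare \cite[Theorem 4.47]{IFS}. Suppose that $\Tt$ is a counterexample. After truncating, we may assume that it collapses to $\bar{\Tt}\conc b$, where $\bar{\Tt}$ is via $\Gamma_0$ and $c=\Gamma_0(\bar{\Tt})\neq b$. The uncollapse maps on the models form a countable subset of $H$, and so belong to $H$. They copy countable continuations of $\bar{\Tt}\conc b$ to $H$-trees continuing $\Tt$. So we may pull back $\Gamma_H$.

Continue $\bar{\Tt}\conc b$ and $\bar{\Tt}\conc c$ by comparison, using this pullback and $\Gamma_0$ respectively. If the comparison lasted $\om_1$ steps, both sides would have branches; on the first side, apply Claim \ref{clm:branch} to the copied tree. So it terminates at a countable stage.

Both sides satisfy weak Dodd-Jensen, since a violation on the first side composes with the last copy map to give a violation for $\Gamma_H$. So the last models agree, neither main branch drops, and the two iteration maps from $M$ are equal. The main branches then use the same extenders. As in Lemma \ref{lem:two}, this gives $b=c$, a contradiction.
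\end{proof}

By Claim \ref{clm:correct} and induction on length, an $H$-tree is via $\Gamma$ iff it is via $\Gamma_H$. So the following hold of every $H$-tree $\Tt$ via $\Gamma$.
\begin{enumerate}[label=--]
\item If $\Tt$ has limit length, then $\Gamma(\Tt)$ is defined.
\item If $\Tt$ has successor length, then its one-step extensions have wellfounded models, $\Tt$ is no counterexample to weak Dodd-Jensen, and $\Tt^*$ exists and is eager.
\end{enumerate}
These statements mention neither $\Lambda$ nor $\Gamma_H$, and their parameters are in $H$. By elementarity they hold of all trees via $\Gamma$ of length ${<\Omega}$.

By Claim \ref{clm:branch}, each tree via $\Gamma$ of length $\Omega$ has a branch. As $\cof(\Omega)>\om$, this branch is unique and wellfounded. So $\Gamma$ extends to an $(m,\Omega+1)$-strategy $\Sigma$. Since $M$ is countable, a failure of weak Dodd-Jensen at stage $\Omega$ would pull back to an earlier model on the branch. Hence $\Sigma$ has weak Dodd-Jensen. By \cite[Theorem 3.34]{FN} it has minimal hull condensation, and so minimal inflation condensation.
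\end{proof}

\section{The remaining cases}\label{sec:open}

One would like to know that every $(m,\Omega+1)$-iterable premouse has a fully normalizing $(m,\Omega,\Omega+1)^*$-strategy. We have not proved this. For countable premice two restrictions remain, and we do not know whether either is necessary.

First, (B) does not cover every regular $\Omega$; in particular it excludes $\Omega=\om_1$. The family $\mathscr{T}$ has to be fixed before $\Xx$ supplies its answers, and we anticipate those answers by closing under countable sequences.

Second, we assume global tameness. If a total wild extender is present, a tree can return below a Woodin cardinal without dropping. Lemma \ref{lem:barrier} then fails, and our argument no longer prevents two copies of one tree from receiving different branches.

\end{document}
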